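\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On multicolor Tur\'an numbers of odd cycles and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex_{C_\ell}(C_3,n)$ be the largest number of edge-disjoint $\ell$-cycles on $n$ vertices such that no triangle takes its edges from three different cycles. Balogh, Liebenau, Mattos and Morrison determined $\ex_{C_5}(C_3,n)$ up to a linear term, and Fang and Yang recently found its exact value for large $n$. For longer odd cycles, the known bounds differed in the quadratic term. We determine $\ex_{C_\ell}(C_3,n)$ exactly for every odd $\ell\ge 11$ and all large $n$, and up to $o(n)$ for $\ell\in\{7,9\}$. We also show that every extremal graph is within $O(n)$ edges of an unbalanced blow-up of the $5$-cycle.
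\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's problem~\cite{turan} asks how many edges can be placed on $n$ vertices without creating a given graph $H$. Imolay, Karl, Nagy and V\'ali~\cite{IKNV} proposed a version in which one places copies of a fixed graph $F$ instead of single edges. Suppose that the edges of a graph $G$ are partitioned into $k$ copies of $F$, and give each copy its own color. A subgraph of $G$ is \emph{multicolored} if its edges have distinct colors. The largest $k$ for which some such $G$ on $n$ vertices has no multicolored $H$ is denoted by $\ex_F(H,n)$, and the graphs attaining it are called \emph{extremal}.

The case $F=H=C_3$ is the problem of Ruzsa and Szemer\'edi~\cite{RSz}. For the next odd cycle, Kov\'acs and Nagy~\cite{KN} proved that $\ex_{C_5}(C_3,n)=n^2/25+o(n^2)$. Balogh, Liebenau, Mattos and Morrison~\cite{BLMM} proved that
\begin{equation}\label{eq:BLMM}
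\ex_{C_5}(C_3,n)\le \frac{n^2}{25}+\frac{3n}{25}+o(n),
\end{equation}
and that the extremal graphs are close to a balanced blow-up of $C_5$. Very recently, Fang and Yang~\cite{FY} determined $\ex_{C_5}(C_3,n)$ for all large $n$. Their formula shows that the best linear coefficient in~\eqref{eq:BLMM} is $2/25$.

Much less was known for odd $\ell\ge7$. Kov\'acs and Nagy~\cite{KN} proved that $\ex_{C_\ell}(C_3,n)\le \frac{\ell-1}{4\ell^2}n^2+O(n)$, and obtained lower bounds from unbalanced blow-ups of $C_5$. For $\ell=7$, their results place the quadratic coefficient between $0.0288$ and $0.0307$. We are not aware of any later improvement. See Li and Yang~\cite{LY} for other pairs of cycles.

We extend the sharp form of~\eqref{eq:BLMM} to all odd cycles. For odd $\ell\ge5$, let $s\ge1$ be the real root of $4s^3-s=\ell-2$, and put
\[
\theta=2s^2-s,\qquad \nu=\frac{n}{4s^2+1},\qquad
\rho=\begin{cases}2-\theta&\text{if }\ell=7,\\ 5(\theta-s)/4&\text{if }\ell=9,\\ 1&\text{otherwise.}\end{cases}
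\]
By the rational root test, $s$ is either irrational or an odd integer. The latter happens only for the sparse sequence $\ell=5,107,497,\dots$.

\begin{theorem}\label{thm:main}
For every odd $\ell\ge5$ we have
\[
\ex_{C_\ell}(C_3,n)\le c_\ell n^2+b_\ell n+o(n),\qquad\text{where}\quad
c_\ell=\frac{s}{(4s^2+1)^2},\quad b_\ell=\frac{s+(2s-1)\rho}{s(4s^2+1)^2}.
\]
If $s$ is irrational, then $\ex_{C_\ell}(C_3,n)= c_\ell n^2+b_\ell n+o(n)$.
\end{theorem}

For $\ell=5$ we have $c_5=1/25$ and $b_5=2/25$. This case follows from~\cite{FY}, and we do not prove it again. For $\ell=7$ we have $c_7=0.0288\ldots$, so the construction in~\cite{KN} has the correct quadratic term.

For $\ell\ge11$ we obtain the exact value. Given integers $u$ and $v$, let $\chi=1$ if $u+v$ is odd and $\chi=0$ otherwise. Define
\[
f_\ell(n)=\max\ \min\left\{(u+1)v,\ \left\lfloor\frac{xy-u^2+2uv+v+\chi u}{\ell}\right\rfloor\right\},
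\]
where the maximum is over all integers $0\le v\le u\le n/5$ and even $x,y\ge0$ with $x+y+v=n$.

\begin{theorem}\label{thm:exact}
For every odd $\ell\ge11$ and all sufficiently large $n$, we have $\ex_{C_\ell}(C_3,n)=f_\ell(n)$.
\end{theorem}

Thus $\ell=7$ and $\ell=9$ are the only odd lengths $\ell\ge5$ for which the exact value for large $n$ remains open. For these two, Theorem~\ref{thm:main} determines it up to $o(n)$.

Our last result describes the extremal graphs. The \emph{blow-up} with parts $A_{-2},\dots,A_2$ is the graph in which $A_i$ is completely joined to $A_{i+1}$ for each $i$, with indices taken modulo $5$.

\begin{theorem}\label{thm:structure}
Let $\ell\ge7$ be odd and let $G$ be extremal for $\ex_{C_\ell}(C_3,n)$. Then $V(G)$ has a partition with
\[
|A_0|=\nu+O(\sqrt n),\qquad |A_{\pm1}|=s\nu+O(\sqrt n),\qquad |A_{\pm2}|=\theta\nu+O(\sqrt n)
\]
such that $G$ contains all but $O(n)$ edges of the blow-up. Apart from $o(n)$ edges, the rest of $G$ consists of three matchings $M_{-1},M_0,M_1$, where $M_i$ joins $A_{i-1}$ to $A_{i+1}$. If $s$ is irrational, then $|M_0|=s\nu+o(n)$ and $|M_{\pm1}|=\rho\nu+o(n)$.
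\end{theorem}

Several ideas in the proofs come from earlier work. Unbalanced blow-ups were used in~\cite{KN}. Matchings between non-consecutive parts appear in~\cite{BLMM}, whose cleaning argument we adapt. For pentagons, Fang and Yang~\cite{FY} showed that such matchings improve on the blow-up, and they used parity in their upper bound. Our stability lemma is a form of a theorem of Erd\H{o}s, Gy\H{o}ri and Simonovits~\cite{EGS}, and our constructions rely on a design theorem of Keevash~\cite{K}.

Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:structure} studies the structure of extremal graphs. We prove Theorems~\ref{thm:main} and~\ref{thm:structure} in Section~\ref{sec:main}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Lower bounds}\label{sec:lower}

From here on, $\ell\ge7$ is a fixed odd integer and $n\to\infty$. We set $\mu=2s-2$, so that
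\[
\ell+\mu=s(4s^2+1),\qquad c_\ell n^2=s\nu^2,\qquad (\ell+\mu)b_\ell n=(s+(2s-1)\rho)\nu .
\]
We have $(s,\theta,\rho)\approx(1.1545,1.5111,0.4889)$ for $\ell=7$ and $(s,\theta,\rho)\approx(1.2742,1.9728,0.8733)$ for $\ell=9$. For $\ell\ge11$ we have $s>(1+\sqrt3)/2$, and hence $\theta>s+1$.

\subsection{The sizes of the parts}
An $n$-vertex blow-up with $|A_0|=v$, $|A_{\pm1}|=u$ and $|A_2|=|A_{-2}|$ has
\[
\Phi(u,v):=\frac{(n-v)^2}{4}-u^2+2uv
\]
edges, and it contains at most $uv$ edge-disjoint odd cycles. In terms of $\tau=u+sv-2s\nu$ and $\omega=v-\nu$, we have the identities
\begin{equation}\label{eq:expand}
\begin{aligned}
uv&=s\nu^2+\nu\tau+\tau\omega-s\omega^2,\\
\Phi(u,v)&=\ell s\nu^2-\mu\nu\tau-\tau^2+(2s+2)\tau\omega-(s^2+2s-\tfrac14)\omega^2 .
\end{aligned}
\end{equation}
Maximizing over $\omega$ gives
\begin{equation}\label{eq:linear}
uv\le s\nu^2+\nu\tau+O(\tau^2)\qquad\text{and}\qquad \Phi(u,v)\le \ell s\nu^2-\mu\nu\tau+O(\tau^2).
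\end{equation}

\begin{lemma}\label{lem:opt}
Let $0\le v\le u\le n$ and $v\le n/5$.
\begin{enumerate}[label=(\alph*)]
\item If $uv\ge s\nu^2-o(n^2)$ and $\Phi(u,v)\ge \ell s\nu^2-o(n^2)$, then $u=s\nu+o(n)$ and $v=\nu+o(n)$.
\item If $uv\ge s\nu^2-O(n)$ and $\Phi(u,v)\ge \ell s\nu^2-O(n)$, then $\tau=O(1)$, $\omega=O(\sqrt n)$ and
\begin{equation}\label{eq:lagrange}
\Phi(u,v)+\mu uv\le(\ell+\mu)s\nu^2+O(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by compactness we may scale so that $\nu=1$ and drop the error terms. Note that $\Phi$ is strictly decreasing in $u$ for $u\ge v$. If $v\le\sqrt s$, then $u\ge s/v\ge v$, so $\Phi(s/v,v)\ge\ell s$. This says that
\[
n\ge\psi(v):=v+2\sqrt{(\ell-2)s+s^2/v^2}.
\]
The function $\psi$ is strictly convex, with $\psi(1)=4s^2+1=n$ and $\psi'(1)=0$. Hence $v=1$, and then $u=s$. In particular, $\Phi(\sqrt s,\sqrt s)<\ell s$. Since $\Phi(u,v)\le\Phi(v,v)$ and $\Phi(v,v)$ decreases on $[0,n/5]$, the case $v>\sqrt s$ is impossible.

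In (b) we have $\tau=o(n)$ by (a), so~\eqref{eq:linear} gives $\tau=O(1)$ and~\eqref{eq:lagrange}. The bound on $\omega$ then follows from~\eqref{eq:expand}.
\end{proof}

\subsection{A decomposition theorem}
Fix $I\subseteq\{(i,j):1\le i\le j\le d\}$. We consider loopless digraphs with vertex labels in $[d]$ in which the \emph{type} of each arc, namely the ordered pair of labels of its ends, belongs to $I$. The vector $\mathbf e(D)$ counts the arcs of $D$ of each type. The \emph{degree vector} of a vertex counts its outgoing and its incoming arcs of each type. An \emph{oriented graph} has at most one arc on each pair of vertices.

\begin{theorem}[Keevash]\label{thm:keevash}
Let $\mathcal H$ be a fixed finite family of labeled oriented graphs. Let $D$ have $\Theta(n)$ vertices of each label, and suppose that $D$ contains all possible arcs with type in $I$, except for $o(n)$ arcs at each vertex. Suppose also that
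\begin{enumerate}[label=(K\arabic*)]
\item $\mathbf e(D)=n^2\sum_{H\in\mathcal H}\lambda_H\mathbf e(H)+o(n^2)$ for some constants $\lambda_H>0$;
\item $\mathbf e(D)$ is an integer combination of the vectors $\mathbf e(H)$ with $H\in\mathcal H$;
\item the degree vector of each vertex of $D$ is an integer combination of degree vectors of vertices with the same label in members of $\mathcal H$.
\end{enumerate}
Then, for large $n$, the arcs of $D$ can be partitioned into label-preserving copies of members of $\mathcal H$.
\end{theorem}

This is a special case of~\cite[Theorem~7.4]{K}, with arcs colored by their types and with isolated vertices added to the members of $\mathcal H$. Conditions (K2) and (K3) are its divisibility hypothesis. Its regularity hypothesis follows by spreading weight $\lambda_Hn^2$ uniformly over the copies of each $H$, and its extendability hypothesis holds because only $o(n)$ arcs are absent at each vertex.

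\subsection{The construction}
Let $\sigma=1$ if $\ell\ge11$. If $\ell\le9$, let $\sigma<\rho$ be any constant sufficiently close to $\rho$.

\begin{proposition}\label{prop:construction}
Let $u=s\nu+o(n)$ and $v=\nu+o(n)$ be integers, and let $x,y$ be even integers with $x+y+v=n$ and $x-y=o(n)$. Put
\[
m=\lfloor\sigma v\rfloor,\qquad N=uv+m,\qquad E=xy-u^2+2uv+m+\chi u .
\]
Suppose that $E-\ell N=O(n)$. If $\ell\in\{11,13\}$, suppose also that $E\ge\ell N-o(n)$, and if $\ell\le9$, that $E\ge \ell N$. Then $\ex_{C_\ell}(C_3,n)\ge k:=\min\{N,\lfloor E/\ell\rfloor\}$ for large $n$.
\end{proposition}

\begin{proof}
Take the blow-up with $|A_0|=v$, $|A_{\pm1}|=u$, $|A_2|=y-u$ and $|A_{-2}|=x-u$. Write $U=A_1$ and $U'=A_{-1}$, and fix a bijection $w\mapsto w'$ from $U$ to $U'$. Split the other parts as
\[
A_0=\{a_1,\dots,a_m\}\cup Z,\qquad A_2=P\cup Q,\qquad A_{-2}=P'\cup Q',
\]
where $P=\{p_1,\dots,p_m\}$ and $P'=\{p_1',\dots,p_m'\}$. For each $j$, add the edges $a_jp_j$ and $a_jp_j'$ and delete $p_jp_j'$. If $\chi=1$, also add all the edges $ww'$. The resulting graph has $E$ edges, and all its degrees are even.

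The edges at $A_0$ are covered by the following $N$ edge-disjoint paths, which we call \emph{passages}:
\begin{itemize}
\item the \emph{long} passages $p_j'w'a_jwp_j$, for $j\in[m]$ and $w\in U$;
\item the \emph{short} passages $p_j'a_jp_j$, for $j\in[m]$;
\item the \emph{$Z$-passages} $w'aw$, for $a\in Z$ and $w\in U$.
\end{itemize}
Even if some edges $p_jp_j'$ are put back, every triangle has one of the forms $aww'$ (with $a\in A_0$), $a_jwp_j$, $a_jw'p_j'$ and $a_jp_jp_j'$. Hence it has two edges in one passage. It is therefore enough to find $k$ edge-disjoint $\ell$-cycles such that each passage lies within one of them.

\smallskip\noindent\emph{Step 1: adjusting the number of edges.}
The degrees in $A_1\cup A_{-2}$ add up to $E-N$, so $E\equiv N\pmod 2$. If $E-\ell k$ is odd, then $N-k$ is odd as well, and we decrease $m$ by one. This decreases both $E$ and $N$ by one. So we may assume that $E-\ell k$ and $N-k$ are even, non-negative and $O(n)$.

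If $E-\ell k\equiv2\pmod4$, put back $p_1p_1'$ and delete a path $p_1q'qp_1'$ with $q\in Q$ and $q'\in Q'$. Then delete $4$-cycles between $Q$ and $Q'$ until exactly $\ell k$ edges remain. All degrees are still even.

\smallskip\noindent\emph{Step 2: removing $O(n)$ cycles.}
We remove the following edge-disjoint cycles. Each is lengthened to $\ell$ edges, if necessary, by going back and forth between $P$ and $P'$ or between $Q$ and $Q'$.
\begin{itemize}
\item We take $(N-k)/2$ cycles with three passages each, joined by edges between $P$ and $P'$. We use short passages if $\ell\in\{11,13\}$, in which case $N-k=o(n)$, and long passages if $\ell\ge15$. If $\ell\le 9$, then $N=k$.
\item We close each remaining short passage by a path in $P\cup P'$.
\item We cover each edge $ww'$ by a long passage together with a path of the form $PQ'U'UQP'$. If $\ell=7$, we use instead a $Z$-passage and a path of the form $UQUU'Q'U'$.
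\item If $p_1p_1'$ is present, we cover it by a long passage together with a path of the form $PP'PP'$ having this edge in the middle.
\item If $|Z|=1$, we close each $Z$-passage by a path of the form $UQQ'U'$, and discard $Z$.
\end{itemize}
Steps 1 and 2 involve $O(n)$ subgraphs of bounded size, and each vertex that is not discarded is prescribed in $O(1)$ of them. We choose all other vertices greedily, avoiding used edges and vertices that have already been used $K$ times. For a large constant $K$, this excludes less than half of each class. So each remaining vertex loses $O(1)$ edges. In the remaining graph all degrees are even, and the number of edges is $\ell$ times the number of passages.

\smallskip\noindent\emph{Step 3: an auxiliary digraph.}
Define a digraph $D$ whose label classes are $[m]$, $W=\{(w,w'):w\in U\}$, $Q$, $Q'$ and, if $\ell\le9$, also $Z$. Here $j\in[m]$ represents $a_j$, $p_j$ and $p_j'$. A remaining long passage gives an arc between $[m]$ and $W$, and a remaining $Z$-passage gives an arc between $Z$ and $W$. Every other remaining edge is of one of the kinds
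\[
PP',\quad PQ',\quad P'Q,\quad QQ',\quad QU,\quad Q'U',
\]
and it gives an arc between the representatives of its ends. The edge $p_ip_j'$ is directed from $i$ to $j$, and arcs between different classes follow a fixed order of the classes. We view the six kinds as the edges of a graph $\Theta$ on $\{P,P',Q,Q',U,U'\}$.

A \emph{pattern} is a walk in $\Theta$ of length $\ell-4$ from $P$ to $P'$ or, only if $\ell\le9$, a walk of length $\ell-2$ from $U$ to $U'$. To a pattern we associate an oriented graph as follows. Take a path with the corresponding labels and directions, identify its two ends to form a \emph{root}, and attach to the root a pendant arc representing a passage. Let $\mathcal H$ be the family of these graphs. A copy in $D$ of a member of $\mathcal H$ corresponds to an $\ell$-cycle containing one whole passage. So it remains to check the conditions of Theorem~\ref{thm:keevash}.

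We build patterns from the walks $W_0=PP'$, $W_1=PQ'QP'$ and, if $\ell\le 9$, $W_2=UQQ'U'$. We do so by inserting \emph{detours}, each of which traverses one edge of $\Theta$ and returns along it. The walk $W_0$ admits detours on $PP'$, $PQ'$ and $P'Q$. The walk $W_1$ admits them on all edges, and $W_2$ on all edges except $PP'$.

\smallskip\noindent\emph{Step 4: condition (K1).}
Put $q=\theta-\sigma$. In units of $\nu^2$, and up to $o(1)$, there are $\alpha=s\sigma$ long passages and $\zeta=s(1-\sigma)$ $Z$-passages. The six kinds have $\sigma^2$, $\sigma q$, $\sigma q$, $q^2$, $sq$ and $sq$ edges. This limit vector, the vector $\mathbf e(D)$ and all the $\mathbf e(H)$ lie in the hyperplane on which the six edge counts add up to $(\ell-4)\alpha+(\ell-2)\zeta$. (The coordinate $\zeta$ is absent if $\ell\ge11$.) We show that every vector in this hyperplane near the limit vector is a non-negative combination of the $\mathbf e(H)$. Subtracting a small multiple of $\sum_H\mathbf e(H)$ from the limit vector then gives (K1).

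Give $W_0$, $W_1$ and $W_2$ the weights $\alpha-t$, $t$ and $\zeta$. At the limit vector, the amounts left over are
\begin{align*}
r_{PP'}&=\sigma^2-\alpha+t,& r_{PQ'}=r_{P'Q}&=\sigma q-t,\\
r_{QQ'}&=q^2-\zeta-t,& r_{QU}=r_{Q'U'}&=s(\theta-1).
\end{align*}
The detours on $W_0$, $W_1$ and $W_2$ must have total lengths $R_0=(\ell-5)(\alpha-t)$, $R_1=(\ell-7)t$ and $R_2=(\ell-5)\zeta$. These add up to the total amount left over.

If $\ell\ge11$, take $t=\alpha$. All six amounts are positive because $q>s>1$, and $W_1$ can take all of them. If $\ell\le9$, then by Hall's theorem it suffices that $0<t<\alpha$, that all six amounts are positive, and that
\begin{equation}\label{eq:hall}
r_{PP'}<R_0+R_1\qquad\text{and}\qquad R_0<r_{PP'}+r_{PQ'}+r_{P'Q}.
\end{equation}
Let $\eta>0$ be small in terms of $\rho-\sigma$.
\begin{itemize}
\item For $\ell=7$, take $t=q^2-\zeta-\eta$. The second inequality in~\eqref{eq:hall} becomes $\eta+2s(\theta-1)<2s(1-\sigma)$, which holds as $\sigma<\rho$. The other conditions hold since $t\approx0.455$, $\alpha\approx0.564$, $r_{PP'}\approx0.129$ and $r_{PQ'}\approx0.045$.
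\item For $\ell=9$, take $t=\sigma q-\eta$. The second inequality becomes $5\sigma(s-q)+3\eta<\sigma^2$, which holds as $\sigma<\rho$. The other conditions hold since $t\approx0.960$, $\alpha\approx1.113$, $r_{PP'}\approx0.610$ and $r_{QQ'}\approx0.087$.
\end{itemize}
The inequalities used are strict, so they persist for nearby vectors.

\smallskip\noindent\emph{Step 5: conditions (K2) and (K3).}
Subtract from $\mathbf e(D)$ an integer combination of the $\mathbf e(H)$ so that the passage counts vanish. Since all degrees in our graph are even, the odd coordinates now form a subgraph of $\Theta$ with even degrees. This subgraph is either empty or the $4$-cycle $PQ'QP'$. In the latter case, subtract the difference of two patterns built from $W_0$ and $W_1$. All coordinates are now even and their sum is zero. Such a vector is an integer combination of differences of patterns that differ in one detour: use $W_1$ if $\ell\ge9$, and $W_0$ and $W_2$ if $\ell=7$. This proves (K2).

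Each of the walks $P'PP'$, $Q'PP'$, $QUQ$, $Q'QQ'$, $Q'QP'$ and $Q'QU$ occurs in some pattern, possibly reversed. So do their mirror images. Hence, at each vertex of $\Theta$, the interior visits of patterns generate all integer vectors with even sum indexed by the edges at that vertex. Given a vertex of $D$, we first cancel the passage coordinates of its degree vector using roots and pendant vertices. What remains has even sum at each vertex of our graph that it represents, so it is generated by interior visits. This proves (K3).
\end{proof}

\begin{corollary}\label{cor:lower}
If $s$ is irrational, then $\ex_{C_\ell}(C_3,n)\ge c_\ell n^2+b_\ell n-o(n)$. If $\ell\ge11$ and $n$ is large, then $\ex_{C_\ell}(C_3,n)\ge f_\ell(n)\ge c_\ell n^2-O(n)$.
\end{corollary}

\begin{proof}
Let $s$ be irrational and fix $\eps>0$. Define $\tau_0$ by $(\ell+\mu)(\tau_0+\sigma)=s+(2s-1)\sigma$. The multiples of $2s$ are dense modulo $2$. So we can choose $u$ and $v$ with $n-v$ even, $u+v$ odd, $\omega=O_\eps(1)$ and $\tau\in[\tau_0-2\eps,\tau_0-\eps]$. Take even $x,y$ with $x+y=n-v$ and $|x-y|\le2$. By~\eqref{eq:expand},
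\[
N=s\nu^2+(\tau+\sigma)\nu+O_\eps(1)\qquad\text{and}\qquad E=\ell s\nu^2+(s+\sigma-\mu\tau)\nu+O_\eps(1).
\]
Thus $0\le E-\ell N=O(n)$, and Proposition~\ref{prop:construction} gives $N$ cycles. Letting $\eps\to0$ and $\sigma\to\rho$ proves the first statement. If $\ell\ge11$, the same parameters show that $f_\ell(n)\ge c_\ell n^2+b_\ell n-o(n)$.

Now let $\ell\ge11$ be arbitrary. Rounding $(u,v)=(s\nu,\nu)$ gives $f_\ell(n)\ge s\nu^2-O(n)$. So Lemma~\ref{lem:opt}(b) applies to any parameters attaining $f_\ell(n)$, and by~\eqref{eq:lagrange} they satisfy
\[
(\ell+\mu)f_\ell(n)\le E+\mu N\le(\ell+\mu)(c_\ell n^2+b_\ell n)-(x-y)^2/4+o(n).
\]
As $E\ge\ell f_\ell(n)$ and $N\ge f_\ell(n)$, we get $x-y=O(\sqrt n)$ and $E-\ell N=O(n)$. If $s$ is irrational, as it is for $\ell\in\{11,13\}$, we even get $E-\ell N=o(n)$. Hence Proposition~\ref{prop:construction} applies.
\end{proof}

\section{The structure of extremal graphs}\label{sec:structure}

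For each $n$, fix an extremal graph $G$, colored with $k=\ex_{C_\ell}(C_3,n)$ colors. By Corollary~\ref{cor:lower},
\begin{equation}\label{eq:klower}
k\ge s\nu^2-O(n).
\end{equation}
Whenever we distinguish cases, we pass to the corresponding subsequence of values of $n$.

\subsection{The approximate structure}
We begin with some observations that were made for pentagons in~\cite{BLMM}.

\begin{lemma}\label{lem:triangles}
The following hold in $G$.
\begin{enumerate}[label=(\alph*)]
\item Each vertex $a$ lies in at most $3d(a)/2$ triangles.
\item If $ab$ is an edge, then $aw$ and $wb$ have the same color for all but at most two common neighbors $w$. Moreover, $a$ and $b$ have at most $d(a)/2+2$ common neighbors.
\item If $ab$ and $ab'$ are distinct edges, then $a$, $b$ and $b'$ have at most four common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Every triangle contains a monochromatic path with two edges. Each of the $d(a)/2$ colors at $a$ has three such paths containing $a$, which gives (a). For (b), at most two common neighbors send an edge of the color of $ab$ to $\{a,b\}$. All the others give monochromatic paths $awb$. These paths have distinct colors, since there is no monochromatic $C_4$. Finally, (c) follows from (b), as no vertex has three edges of one color.
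\end{proof}

The next lemma is in the spirit of the stability theorem of~\cite{EGS}. We give a full proof, since we need the proportions of the parts.

\begin{lemma}\label{lem:stability}
The graph $G$ differs in $o(n^2)$ pairs from a blow-up on $V(G)$ with $|A_0|=\nu+o(n)$, $|A_{\pm1}|=s\nu+o(n)$ and $|A_{\pm2}|=\theta\nu+o(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangles}(a) and the triangle removal lemma~\cite{RSz}, deleting $o(n^2)$ edges from $G$ gives a triangle-free graph $H$. Let $(X,Y)$ be a maximum cut of $H$. Let $B$ be the graph of edges inside $X$ or inside $Y$, and put $\beta=e(B)$. Every color class contained in $H$ meets $B$, so
\[
e(H)\ge \ell s\nu^2-o(n^2)\qquad\text{and}\qquad \beta\ge s\nu^2-o(n^2).
\]
Since $5\ell s-(4s^2+1)^2=(s-1)^2(4s^2+8s-1)>0$, we have $e(H)\ge n^2/5$. Averaging over the cuts defined by neighborhoods, as in~\cite{EFPS}, gives $\beta\le e(H)-4e(H)^2/n^2\le n^2/25$.

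Let $u=\Omega(n)$ be the maximum degree of $B$. Each vertex has at least as many neighbors across the cut as on its own side. Hence some neighborhood contains sets $S\subseteq X$ and $T\subseteq Y$ of size $u$, and $S\cup T$ is independent. By Vizing's theorem, $B$ has a matching $M$ of size
\[
r=\Big\lfloor\min\big\{\beta/(u+1),\sqrt{2\beta}\big\}\Big\rfloor .
\]
Suppose that $M$ has $i$ edges in $X$ and $j$ edges in $Y$. Let $S_0$ and $T_0$ be the sets of unmatched vertices of $S$ and $T$, so that $|S_0|\ge u-i$ and $|T_0|\ge u-j$. No vertex is adjacent to both ends of an edge of $M$. Therefore
\begin{equation}\label{eq:cut}
\begin{aligned}
e(H)-\beta&\le \big[(|X|-2i)(|Y|-2j)-|S_0||T_0|\big]+(|X|-2i)j+(|Y|-2j)i+2ij\\
&=(|X|-i)(|Y|-j)+ij-|S_0||T_0|\ \le\ (n-r)^2/4+u'(r-u'),
\end{aligned}
\end{equation}
where $u'=\max\{u,r/2\}$. For the last step, note that if $i,j\le u$, then $u'=u$ and $ij-(u-i)(u-j)=u(r-u)$. Otherwise $\max\{i,j\}\ge u'\ge r/2$, so $ij\le u'(r-u')$. The choice of $r$ gives $\beta-O(n)\le u'r\le\beta$, and hence $e(H)\le\Phi(u',r)+O(n)$.

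Suppose that $u'<r$. Write $\gamma=\sqrt{u'r}\le n/5$ and $r=\lambda\gamma$, where $1<\lambda\le\sqrt2$. Then
\[
\Phi(\gamma,\gamma)-\Phi(u',r)=(r-\gamma)\left(\frac{2n-r-\gamma}{4}-\frac{\gamma^2(r+\gamma)}{r^2}\right)\ge(r-\gamma)\gamma\left(\frac{9-\lambda}{4}-\frac2\lambda\right)\ge0 .
\]
So $(\gamma,\gamma)$ satisfies the hypotheses of Lemma~\ref{lem:opt}(a), which is impossible as $s>1$. Thus $u'=u\ge r$, and the same lemma gives $u=s\nu+o(n)$ and $r=\nu+o(n)$. In particular, every estimate in~\eqref{eq:cut} is tight up to $o(n^2)$.

Among the vertices outside $S\cup T$, let $R$ be the set of matched ones, and let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the sets of unmatched ones. As $u-r=\Omega(n)$, tightness gives $|S_0|=u-i+o(n)$ and $|T_0|=u-j+o(n)$. It also gives $|X|-i=|Y|-j+o(n)$. So $|R|=r+o(n)$, and both $X_0$ and $Y_0$ have size $\theta\nu+o(n)$.

By tightness again, some vertex of $Y_0$ is adjacent to all but $o(n)$ unmatched vertices of $X$, and to one end of all but $o(n)$ edges of $M$ in $X$. Let $X'$ be its neighborhood in $X$, and define $Y'\subseteq Y$ in the same way. These sets are independent, so $R'=V(H)\setminus(X'\cup Y')$ meets every edge of $B$. As $|R'|=r+o(n)$ and $\beta\ge ur$, all but $o(n)$ vertices $w\in R'$ have at least $u-o(n)$ neighbors on their own side, and hence on both sides.

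Such a vertex $w$ has at least $u-i-o(n)$ unmatched neighbors in $X$ and at least $u-j-o(n)$ in $Y$. These neighbors span no edge, whereas all but $o(n^2)$ unmatched pairs across the cut and outside $S_0\times T_0$ are edges. So $w$ has $o(n)$ neighbors in $X_0\cup Y_0$, and it is adjacent to all but $o(n)$ vertices of $S_0\cup T_0$. Consequently, $w\notin S\cup T$, and no two such vertices are adjacent.

It follows that $R'$, $X'$ and $Y'$ agree with $R$, $S\cup X_0$ and $T\cup Y_0$, respectively, up to $o(n)$ vertices. Hence all but $o(n^2)$ edges of $H$ lie in the blow-up with parts $R,S,Y_0,X_0,T$, in this cyclic order. This blow-up has $\Phi(u,r)+o(n^2)=e(H)+o(n^2)$ edges, and the lemma follows.
\end{proof}

\subsection{Cleaning the graph}
Following~\cite{BLMM}, we call an edge of $G$ outside the blow-up \emph{unstructured}. An edge of the blow-up that is not in $G$ is a \emph{missing pair}.

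Suppose that there are at most $\eta n^2$ pairs of these two kinds, where $1/n\le\eta=o(1)$. By Lemma~\ref{lem:triangles}(a), no vertex has more than $2\sqrt\eta\, n$ neighbors in each of two consecutive parts. So each vertex $w$ has an index $i$ such that $w$ has at most $6\sqrt\eta\,n$ neighbors outside $A_{i-1}\cup A_{i+1}$. For all but $o(n)$ vertices we can take $i$ to be the index of their own part, and we move each of the others to $A_i$. After this, Lemma~\ref{lem:stability} still holds, and every vertex lies in $o(n)$ unstructured edges.

We fix this partition. Let $g$ be the number of unstructured edges and $h$ the number of missing pairs. A vertex is \emph{good} if it lies in at most $\nu/10$ missing pairs, and \emph{bad} otherwise.

\begin{lemma}\label{lem:matchings}
The unstructured edges between good vertices form three matchings $M_{-1},M_0,M_1$, where $M_i$ joins $A_{i-1}$ to $A_{i+1}$.
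\end{lemma}

\begin{proof}
Two good vertices in one part share at least nine tenths of their neighbors, up to $o(n)$, so they are non-adjacent by Lemma~\ref{lem:triangles}(b). Good vertices $a\in A_1$ and $b\in A_{-2}$ have at least $(\theta-1/5)\nu-o(n)$ common neighbors, while $d(a)\le(\theta+1)\nu+o(n)$. As $\theta>3/2$, they are also non-adjacent. The same holds for $A_{-1}$ and $A_2$. Finally, any three good vertices of $A_{i-1}\cup A_{i+1}$ have $\Omega(n)$ common neighbors in $A_i$, so each $M_i$ is a matching by Lemma~\ref{lem:triangles}(c).
\end{proof}

By symmetry, we may write $|A_0|=v$, $|A_{-1}|=u$ and $|A_1|=u+\delta$ with $\delta\ge0$. Note that $v<u<n/5$. From now on, $X=A_1\cup A_{-2}$ and $Y=A_{-1}\cup A_2$. Counting edges gives
\begin{equation}\label{eq:count}
\ell k=|X||Y|-u^2+2uv-\delta(u-v)+g-h .
\end{equation}

\begin{lemma}\label{lem:clean}
We have $g,h=O(n)$, $\delta,\tau=O(1)$ and $\omega,|X|-|Y|=O(\sqrt n)$, and~\eqref{eq:lagrange} holds. Moreover, only $o(n)$ unstructured edges lie outside $M_{-1}\cup M_0\cup M_1$.
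\end{lemma}

\begin{proof}
There are $O(h/n)$ bad vertices, so $g\le n+o(h)$. Put $h'=h+\delta(u-v)+(|X|-|Y|)^2/4$, so that $\ell k=\Phi(u,v)+g-h'$. Every odd cycle contains an unstructured edge or an edge between $A_0$ and $A_{-1}$, so $k\le uv+g$. As $\tau=o(n)$, the bounds~\eqref{eq:linear} and~\eqref{eq:klower} give
\[
(1+o(1))\nu\tau\ge-g-O(n)\qquad\text{and}\qquad h'\le g-(1+o(1))\mu\nu\tau+O(n).
\]
Hence $h'=O(g+n)=o(h)+O(n)$. So $h'$ and $g$ are $O(n)$, and there are $O(1)$ bad vertices. The remaining assertions follow from Lemma~\ref{lem:opt}(b).
\end{proof}

Let $m_i=|M_i|$, and let $m$ be the number of vertices of $A_0$ covered by both $M_1$ and $M_{-1}$. Only $o(n)$ edges lie inside $X$, inside $Y$ or inside $A_0$. So all but $o(n)$ color classes contain an edge between $A_0$ and $Y$, and
\begin{equation}\label{eq:through}
k\le uv+m_1+o(n)\le(u+1)v+o(n).
\end{equation}

To bound $g-h$, we use the fact that all degrees are even. For $w\in A_i$, let $\xi(w)=d(w)-|A_{i-1}|-|A_{i+1}|$. This is the number of unstructured edges at $w$ minus the number of missing pairs at $w$. Put $\Xi_i=\sum_{w\in A_i}\xi(w)$, so that $g-h=\frac12\sum_i\Xi_i$. The parity of $\xi$ is constant on $A_i$, and we call $A_i$ \emph{even} or \emph{odd} accordingly. Lemmas~\ref{lem:matchings} and~\ref{lem:clean} give the following upper bounds on $\Xi_i$, up to $o(n)$.
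\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{part}&\text{parity}&\text{bound if even}&\text{bound if odd}\\ \hline
A_0&\delta&2m&v\\
A_1&u+v+|Y|&0&m_0\\
A_{-1}&u+v+|X|+\delta&0&m_0\\
A_2&|X|&0&2m_1-|A_2|\\
A_{-2}&|Y|&0&2m_{-1}-|A_{-2}|
\end{array}
\end{equation}
If $A_i$ contains a bad vertex, then the bound on $\Xi_i$ improves by $\nu/10-o(n)$. If there are no bad vertices, then~\eqref{eq:through} and~\eqref{eq:table} hold without error terms.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:main}

For the two shortest lengths, the matchings $M_1$ and $M_{-1}$ cannot both cover almost all of $A_0$.

\begin{lemma}\label{lem:short}
If $\ell\le9$, then $m\le\rho\nu+o(n)$. If $\ell=7$, then also $m_{\pm1}\le(3-\theta)\nu/2+o(n)$.
\end{lemma}

\begin{proof}
An odd cycle in the blow-up uses an edge between every two consecutive parts. Also, $\sum_{a\in A_0}d(a)/2\le uv+O(n)\le k+O(n)$. So, after discarding $O(n)$ colors, each color class lies in the blow-up and has exactly one vertex in $A_0$. It then consists of a path $p'w'awp$ through $A_{-2},\dots,A_2$ and a \emph{return path} of length $\ell-4$ from $p$ to $p'$.

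Consider the pairs $(ab,w)$ with $ab\in M_1$ and $w\in A_1$. By Lemmas~\ref{lem:triangles}(b) and~\ref{lem:clean}, $awb$ is a monochromatic path for all but $O(n)$ of them. For each exceptional pair, discard the colors of $aw$ and $wb$, if these edges are present. In each remaining color class, if $a$ is covered by $M_1$, then $p$ is its partner. Moreover, no remaining return path has an edge between $A_1$ and a vertex covered by $M_1$. We do the same for $M_{-1}$. Note that any $t$ vertices of $A_0$ meet $st\nu+o(n^2)$ remaining color classes.

Let $\ell=7$. A return path has at most one vertex in $A_1\cup A_{-1}$. Counting the edges between $A_1$ and $A_2$ shows that $s(\theta-1)\nu^2/2+o(n^2)$ return paths visit $A_1$. They do so directly after $p$, so in these color classes $a$ is not covered by $M_1$. The same holds for $A_{-1}$ and $M_{-1}$. Hence $\nu-m_{\pm1}\ge(\theta-1)\nu/2-o(n)$ and $\nu-m\ge(\theta-1)\nu-o(n)$, as required.

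Let $\ell=9$. Let $P\subseteq A_2$ and $P'\subseteq A_{-2}$ be the sets of partners of the $m$ doubly covered vertices. These vertices give $sm\nu+o(n^2)$ return paths from $P$ to $P'$. Each such path either has five edges between $P$ and $P'$, or has at least two edges between $P\cup P'$ and the rest of $A_2\cup A_{-2}$. Therefore
\[
sm\nu\le m^2/5+m(\theta\nu-m)+o(n^2),
\]
which gives $m\le\rho\nu+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
By~\eqref{eq:lagrange} and~\eqref{eq:count},
\[
(\ell+\mu)(k-s\nu^2)\le\Gamma+O(1),\qquad\text{where}\quad \Gamma=\mu(k-uv)-\delta(u-v)+\frac12\sum_i\Xi_i .
\]
In view of Corollary~\ref{cor:lower} and Lemma~\ref{lem:clean}, it is enough to prove that
\begin{equation}\label{eq:gain}
\Gamma\le(s+(2s-1)\rho)\nu+o(n),
\end{equation}
and that equality forces $m_0=s\nu+o(n)$ and $m_{\pm1}=\rho\nu+o(n)$. In the rest of the proof, we measure quantities of linear order in units of $\nu$ and omit the $o(1)$ terms.

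If $\ell\ge11$, then $\theta>2$. So~\eqref{eq:table} gives $\Xi_0\le2$, $\Xi_{\pm1}\le s$ and $\Xi_{\pm2}\le0$. With~\eqref{eq:through}, this yields $\Gamma\le\mu+1+s$, which is~\eqref{eq:gain}. Equality requires $m=1$ and $m_0=s$.

Next let $\ell\le9$ and $\delta=0$, so that $A_0$ is even. Then $\Xi_0\le2m$. As all but $o(n)$ color classes meet $A_0$, we also have $k-uv\le\Xi_0/2\le m$. A vertex of $A_0$ with exactly one unstructured edge lies in a missing pair, whose other end is in $A_1\cup A_{-1}$. Hence
\[
\Xi_1+\Xi_{-1}\le2m_0-(m_1-m)-(m_{-1}-m).
\]
Since $m_{\pm1}+m\le1+\rho<\theta$, we have
\[
\Xi_{\pm2}\le\max\{0,2m_{\pm1}-\theta\}\le m_{\pm1}-m,
\]
with equality only if $m_{\pm1}=m$. Altogether, $\Gamma\le m_0+(2s-1)m$. Now Lemma~\ref{lem:short} gives~\eqref{eq:gain} and the claim about equality.

Finally, let $\ell\le9$ and $\delta\ge1$. We have $\Xi_{\pm1}\le s$ and $\Xi_{\pm2}\le\max\{0,2m_{\pm1}-\theta\}\le0.03$, using Lemma~\ref{lem:short} when $\ell=7$. If $\delta$ is even, then $\delta(u-v)\ge\mu$, so $\Gamma\le s+\rho+0.03$. If $\delta$ is odd, then $\Gamma\le s+(s-1)(2m_1-1)+0.53$. In both cases $\Gamma-s\le0.61$ for $\ell=7$, and $\Gamma-s\le0.91$ for $\ell=9$. On the other hand, $(2s-1)\rho$ exceeds $0.63$ and $1.35$, respectively. So~\eqref{eq:gain} holds and is not tight.
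\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Let $\ell\ge11$. By Corollary~\ref{cor:lower} we have $k\ge f_\ell(n)$, and it remains to prove the reverse inequality. We keep the notation of Section~\ref{sec:structure}, and put
\[
N=(u+1)v\qquad\text{and}\qquad E=|X||Y|-u^2+2uv+v+\chi u .
\]
By~\eqref{eq:table}, if $|X|$ or $|Y|$ is odd, then
\begin{equation}\label{eq:odd}
g-h\le(s+2-\theta/2)\nu+o(n).
\end{equation}
The next two lemmas correspond to the two terms in the definition of $f_\ell(n)$.

\begin{lemma}\label{lem:edges}
Suppose that $\chi=1$ or $s\ge3$. If $\ell k\ge E-o(n)$, then $k\le f_\ell(n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, the hypothesis says that
\begin{equation}\label{eq:tight}
\frac12\sum_i\Xi_i-\delta(u-v)\ge v+\chi u-o(n).
\end{equation}
We have $\theta>2$, and $\theta\ge5s$ if $s\ge3$. So~\eqref{eq:odd} fails, and $|X|$ and $|Y|$ are even. By~\eqref{eq:table}, we have $\Xi_0\le2v$, $\Xi_1\le\chi u$, $\Xi_{-1}\le u$ and $\Xi_{\pm2}\le0$, up to $o(n)$. Thus~\eqref{eq:tight} gives $\delta(u-v)\le(1-\chi)u/2+o(n)$, which forces $\delta=0$. It follows that $\Xi_{-1}\le\chi u+o(n)$ as well.

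By~\eqref{eq:tight}, none of these bounds can now be improved by a linear amount, so there are no bad vertices. Hence~\eqref{eq:through} and~\eqref{eq:table} hold without error terms. They give $k\le N$ and $\ell k\le E$, so $k\le f_\ell(n)$.
\end{proof}

\begin{lemma}\label{lem:passages}
Suppose that $s\ge3$ and $\ell k\ge E-(s-1+s\chi)\nu-o(n)$. Then $n-v$ is even and $k\le N$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, we have $g-h\ge(2-s+\delta(s-1))\nu-o(n)$. As $\theta\ge5s$, inequality~\eqref{eq:odd} fails, so $n-v=|X|+|Y|$ is even. Since $g\le s\nu+m_1+m_{-1}+o(n)$, we also get
\begin{equation}\label{eq:hbound}
h\le(2-\delta)(s-1)\nu+m_1+m_{-1}+o(n)\le2s\nu+o(n).
\end{equation}

Suppose that $ab$ is an edge inside $X$. If $a\in A_1$, then $a$ and $b$ have at least $|A_2|-h$ common neighbors, so Lemma~\ref{lem:triangles}(b) gives $h\ge(\theta-1)\nu/2-o(n)$. If $a,b\in A_{-2}$, it gives $h\ge(\theta+s)\nu/2-o(n)$. Both contradict~\eqref{eq:hbound}. So $X$ is independent, and likewise $Y$ is. Therefore
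\begin{equation}\label{eq:twocuts}
k\le e(A_0)+\min\{e(A_0,X),e(A_0,Y)\}.
\end{equation}

Assume for a contradiction that $k>N$. Then $m_1=v-o(n)$ by~\eqref{eq:through}. By~\eqref{eq:twocuts}, either $A_0$ spans an edge, or some vertex of $A_0$ has two neighbors in $A_2$. By Lemma~\ref{lem:triangles}(b) or (c), at least $u-o(n)$ missing pairs join these two or three vertices to $A_1\cup A_{-1}$. Moreover, $A_2$ is even, so each of its vertices with exactly one unstructured edge lies in a missing pair. This gives $m_1-o(n)$ further missing pairs, and so $h\ge u+m_1-o(n)$. If $\delta\ge2$, this contradicts~\eqref{eq:hbound}.

If $\delta=1$, then $A_0$ is odd. The $m_{-1}-o(n)$ vertices of $A_0$ with exactly two unstructured edges then lie in missing pairs too. Hence $h\ge u+m_1+m_{-1}-o(n)$, again contradicting~\eqref{eq:hbound}.

If $\delta=0$, then by~\eqref{eq:twocuts} both $e(A_0,X)$ and $e(A_0,Y)$ are at least $N-o(n)$. So only $o(n)$ missing pairs meet $A_0$, and $A_0$ spans no edge. By~\eqref{eq:twocuts} again, some vertex of $A_0$ has two neighbors in $A_2$, and some vertex of $A_0$ has two neighbors in $A_{-2}$. These give $u-o(n)$ missing pairs at $A_1$ and as many at $A_{-1}$. Thus $h\ge2u+m_1-o(n)=(2s+1)\nu-o(n)$, which contradicts~\eqref{eq:hbound}.
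\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose first that $s$ is irrational. Then~\eqref{eq:gain} is tight by Corollary~\ref{cor:lower}. Its proof shows that $\delta=0$, that $g-h=u+v+o(n)$, that $A_1$ is odd and that $A_{-2}$ is even. So $\chi=1$ and $\ell k=E+o(n)$, and Lemma~\ref{lem:edges} applies.

Now suppose that $s\ge3$ is an odd integer. For any integers $u$ and $v$, the number
\[
i=(4s^2+1)(\tau+1)=(4s^2+1)(u+sv+1)-2sn
\]
is an integer, and $\tau$, $i$ and $\chi$ depend only on $u+sv$. Given a value of $u+sv$ with $\tau=O(1)$, choose integers $u_0$ and $v_0$ with this value such that $v_0\equiv n\pmod2$ and $|v_0-\nu|\le1$. Let $N_0$ and $E_0$ be the quantities of Proposition~\ref{prop:construction} for $u_0$, $v_0$ and $|x-y|\le2$. Then $f_\ell(n)\ge\min\{N_0,\lfloor E_0/\ell\rfloor\}$, and by~\eqref{eq:expand},
\begin{gather*}
N_0=s\nu^2+(\tau+1)\nu+O(1),\qquad E_0=\ell s\nu^2+(1+s\chi-\mu\tau)\nu+O(1),\\
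E_0-\ell N_0=(2s-1+s\chi-si)\nu+O(1).
\end{gather*}
Choosing the value of $u+sv$ for which $-1<\tau\le0$ shows that $f_\ell(n)\ge s\nu^2+\Omega(n)$.

We now apply this to the values of $u$ and $v$ given by $G$. By~\eqref{eq:linear}, we have $N\le N_0+O(1)$ and $E\le E_0+O(1)$. Since $f_\ell(n)\le k\le N_0+o(n)$ by~\eqref{eq:through}, it follows that $i\ge1$.

If $i\ge2+\chi$, then $E_0<\ell N_0$. Hence $\ell k\ge E_0-\ell\ge E-O(1)$, and Lemma~\ref{lem:edges} applies.

If $1\le i\le1+\chi$, then
\[
(s-1)\nu-O(1)\le E_0-\ell N_0\le(s-1+s\chi)\nu+O(1).
\]
The first inequality gives $k\ge N_0$, and the second then shows that Lemma~\ref{lem:passages} applies. So $n-v$ is even and $N_0\le k\le N$. By~\eqref{eq:expand}, this implies that $\omega=O(1)$. For even $x,y$ with $x+y=n-v$ and $|x-y|\le2$, we therefore have
\[
xy-u^2+2uv+v+\chi u=E_0+O(1)\ge\ell N .
\]
Hence $f_\ell(n)\ge N\ge k$.
\end{proof}

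\end{document}
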